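\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\II}{\mathrm{I\!I}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\spt}{spt}

\title[The Codazzi equation and rigidity]{The Codazzi equation and rigidity of $C^{1,\theta}$ isometric immersions for $\theta>1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
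Isometric immersions of surfaces into $\R^3$ are conjectured to be rigid in $C^{1,\theta}$ for all $\theta>1/2$. In this whole range, we show that the error in the Theorema Egregium is an explicit linear function of the error in the Codazzi equation. Hence the Codazzi equation, the distributional Darboux equation and the Theorema Egregium are equivalent. In particular, a $C^{1,\theta}$ isometric immersion of a positively curved sphere is the convex solution of the Weyl problem if and only if it satisfies the Codazzi equation, and flat surfaces satisfying this equation are developable. The conjecture is thus equivalent to the validity of one linear first-order system for the second fundamental form. We do not decide whether that system always holds.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be an oriented surface with Gaussian curvature $K_g$, and let $\br:M\to\R^3$ be a smooth isometric immersion with Gauss map $N$ and second fundamental form $\II=-d\br\cdot dN$. Three classical equations constrain $\br$. The first is the Codazzi equation
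\begin{equation}\label{eq-codazzi}
\nabla_1\II_{k2}=\nabla_2\II_{k1},\qquad k=1,2 .
\end{equation}
The second is the Darboux equation for the height functions $u=\br\cdot\mathbf e$, $\mathbf e\in\S^2$,
\begin{equation}\label{eq-darb}
\det\nabla_g^2u=K_g(1-|du|_g^2).
\end{equation}
The third is the Theorema Egregium. With $\sigma$ the area form of $\S^2$, we write it as
\begin{equation}\label{eq-egregium}
N^*(f\sigma)=f(N)\,K_g\,dV_g\qquad\text{for all }f\in C^\infty(\S^2).
\end{equation}
For smooth maps the weight $f$ adds nothing. For rough maps it is essential: it relates $K_g$ to the Brouwer degree of $N$, and this relation is what forces a positively curved surface to be convex.

Convexity is lost in the class $C^1$ by the theorem of Nash and Kuiper \cite{Nash,Kuiper}. Their construction has been carried into H\"older classes in \cite{CDS,DIS,CHI1}, and for surfaces it gives $C^{1,\theta}$ immersions for every $\theta<1/3$; see \cite{Inauen} for higher dimensions. On the other side, Borisov \cite{Borisov} proved that $C^{1,\theta}$ isometric immersions of positively curved spheres are convex, hence unique up to rigid motions, if $\theta>2/3$. Conti, De Lellis and Sz\'ekelyhidi \cite{CDS} gave a short proof by establishing \eqref{eq-egregium}. The exponent $2/3$ also governs the results on flat and nonnegatively curved surfaces in \cite{DP,Pakzad} and their Sobolev counterparts \cite{LPS,NN}.

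The true threshold is conjectured to be $1/2$; see \cite{Gromov,DI}. Part of surface theory does survive down to that value. For $\theta>1/2$, De Lellis and Inauen \cite{DI} showed that the tangential derivative along the immersion is still the Levi-Civita connection. Cao, Hirsch and Inauen \cite{CHI2} showed that the height functions solve a weak form of \eqref{eq-darb}, in which both sides are divided by $(1-|du|_g^2)^{3/2}$ before being read as distributions. These identities do not yield convexity. The paper \cite{CHI2} raises the question of which higher-order constraints make sense at this regularity, with a view to using them for rigidity.

We answer the second part of this question by identifying the constraint that is necessary and sufficient for rigidity. When $\theta>1/2$, each of the three equations above has a canonical distributional meaning, as we check in Section \ref{s:weak}.

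\begin{definition}\label{de-weak}
Let $g$ be of class $C^2$, let $\theta>1/2$, and let $\br\in C^{1,\theta}_{loc}(M;\R^3)$ be an isometric immersion. The distributions $\II$, $\det\nabla_g^2u\,dV_g$ and $N^*(f\sigma)$ are the limits of the corresponding classical expressions along smooth approximations of $\br$, $u$ and $N$. We say that $\br$ satisfies \eqref{eq-codazzi}, \eqref{eq-darb} or \eqref{eq-egregium} if that equation holds between these distributions.
\end{definition}

Here \eqref{eq-darb} is taken as it stands, without the weight used in \cite{CHI2}. Our main results are the following.

\begin{theorem}\label{th-main}
Let $(M,g)$ be an oriented surface with a $C^2$ metric, let $1/2<\theta<1$, and let $\br\in C^{1,\theta}_{loc}(M;\R^3)$ be an isometric immersion. The following are equivalent.
\begin{itemize}
\item[(1)] $\br$ satisfies the Codazzi equation \eqref{eq-codazzi}.
\item[(2)] For every $\mathbf e\in\S^2$, the function $u=\br\cdot\mathbf e$ satisfies the Darboux equation \eqref{eq-darb}.
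\item[(3)] $\br$ satisfies the Theorema Egregium \eqref{eq-egregium}.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th-rigid}
Let $M$, $g$, $\theta$ and $\br$ be as in Theorem \ref{th-main}.
\begin{itemize}
\item[(1)] If $K_g\ge0$ and $\br$ satisfies the Codazzi equation, then
\begin{equation}\label{eq-bec}
|N(F)|\le\int_FK_g\,dV_g\qquad\text{for every compact }F\subset M .
\end{equation}
\item[(2)] If $M$ is closed and connected and $K_g>0$, then $\br$ satisfies the Codazzi equation if and only if it is an embedding onto the boundary of a convex body. Any two such immersions differ by an isometry of $\R^3$.
\item[(3)] If $K_g\equiv0$, then $\br$ satisfies the Codazzi equation if and only if $|N(M)|=0$. In this case $\br$ is developable.
\end{itemize}
\end{theorem}

Inequality \eqref{eq-bec} says in particular that the surface has locally bounded extrinsic curvature in the sense of Pogorelov. We use two of his theorems, for the last sentences of (2) and (3). First, an intrinsic isometry between closed convex surfaces extends to an isometry of $\R^3$ \cite[Chapter III]{Pog}. Second, a $C^1$ surface whose Gauss image has measure zero is developable: each point lies on a straight segment in the surface along which $N$ is constant \cite[Chapter IX]{Pog}.

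The Codazzi equation need only be checked away from a small set. This gives a statement in which no equation is assumed.

\begin{corollary}\label{co-singular}
Let $M$, $g$, $\theta$ and $\br$ be as in Theorem \ref{th-main}. Suppose that $\br\in C^{1,\beta}_{loc}(M\setminus\Sigma)$ for some $\beta>2/3$ and some closed set $\Sigma$ with $\mathcal H^{3\theta}(\Sigma)=0$. Then $\br$ satisfies the Codazzi equation. In particular, a nonconvex $C^{1,\theta}$ isometric immersion of a positively curved sphere fails to be $C^2$ on a set of Hausdorff dimension at least $3\theta>3/2$.
\end{corollary}

These results fall short of the conjecture, because we do not prove that the Codazzi equation is automatic for $\theta>1/2$. They show that nothing else is missing: the conjecture holds for the Weyl problem exactly when every isometric immersion in question satisfies \eqref{eq-codazzi}.

The proof compares the defects in \eqref{eq-egregium} and \eqref{eq-codazzi} on a disc of radius $\rho$, by expanding $f$ around the value of $N$ at the center. The constant term produces no defect. The quadratic remainder contributes $O(\rho^{4\theta})$, which is negligible after summation over $\rho^{-2}$ discs precisely when $\theta>1/2$. This count goes back to Z\"ust \cite{Zust}. He proved that a planar $C^{0,\theta}$ map with $\theta>1/2$ factors through a tree if the winding numbers of the images of closed curves have vanishing integrals and first moments. The first moments cannot be dropped for general maps when $\theta<2/3$, in view of the examples of Wenger and Young \cite{WY}. The new ingredient here is the exact identity \eqref{eq-key}. It shows that, for the Gauss map of an isometric immersion with arbitrary curvature, the first moments are given by the Codazzi defect. To pass from \eqref{eq-egregium} to convexity we follow the degree argument of \cite{CDS}, together with a perturbation due to Kirchheim \cite{Kirchheim} that was also used in \cite{LP,Pakzad}.

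Section \ref{s:prelims} collects notation and basic estimates. Section \ref{s:weak} justifies Definition \ref{de-weak}, and Section \ref{s:defect} compares the two defects. Theorem \ref{th-main} and Corollary \ref{co-singular} are proved in Section \ref{s:main}, and Theorem \ref{th-rigid} in Section \ref{s:rigid}. The appendix contains a formula for winding numbers of H\"older curves.

\section{Preliminaries}\label{s:prelims}

Until Section \ref{s:rigid} all statements are local. We therefore work in an oriented coordinate domain $\Omega\subset\R^2$ on which the $C^2$ norms of $g$ and $g^{-1}$ and the $C^{1,\theta}$ norm of $\br$ are finite. Constants $C$ may depend on these norms and on $\theta$. We write $\|\cdot\|_0$ for the supremum norm and $[\cdot]_\theta$ for the H\"older seminorm, and we set
\[
\gamma=\min\{4\theta,\,2+\theta\}>2 .
\]
A $2$-form $T$ acts on test functions by $T[\varphi]=\int\varphi\,T$. For a distributional $1$-form $\eta$ we have $d\eta[\varphi]=-\int d\varphi\wedge\eta$.

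\subsection{Products of H\"older functions}

Let $h,P\in C^{0,\theta}$, with $h$ supported in a disc of radius $\rho$. On each line parallel to the $x_j$-axis, Young's integral $\int h\,dP$ exists and is at most $C[h]_\theta[P]_\theta\rho^{2\theta}$ in modulus \cite{Young}. Integration over these lines defines $\int h\,\partial_jP\,dx$ and gives
\begin{equation}\label{eq-young}
\Big|\int h\,\partial_jP\,dx\Big|\le C\rho^{1+2\theta}[h]_\theta[P]_\theta .
\end{equation}
Thus for $b,P\in C^{0,\theta}$ the $1$-form $b\,dP$ is a distribution acting on compactly supported $C^{0,\theta}$ forms, and $d(b\,dP)$ acts on $C_c^{1,\theta}$. By \eqref{eq-young}, these objects are continuous under convergence of $b$ and $P$ in $C^{0,\theta'}_{loc}$, for any $\theta'>1/2$. From now on we fix $\theta'\in(1/2,\theta)$.

\subsection{Test functions at a given scale}

We call $\varphi\in C_c^\infty(B_\rho(x_0))$ \emph{admissible} if $\rho\le1$ and $\rho^k\|D^k\varphi\|_0\le1$ for $k=0,1,2$. We say that a function $b$ has \emph{order $k$} on $B_\rho(x_0)$ if
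\[
\|b\|_0+\rho^\theta[b]_\theta\le C\rho^{k\theta}\quad\text{on }B_\rho(x_0).
\]
Orders add under multiplication. If $P\in C^{0,\theta}$, and $\Phi$ is smooth and vanishes at $P(x_0)$ together with its derivatives of order less than $k$, then $\Phi\circ P$ has order $k$.

\begin{lemma}\label{le-order}
Let $b$ have order $k$, let $P\in C^{0,\theta}$, and let $\eta$ be a $1$-form of class $C^1$. For admissible $\varphi$,
\[
|d(b\,dP)[\varphi]|\le C\rho^{(k+1)\theta},\qquad
|(\eta\wedge b\,dP)[\varphi]|\le C\rho^{1+(k+1)\theta}.
\]
\end{lemma}

\begin{proof}
We have $[b\,D\varphi]_\theta\le C\rho^{(k-1)\theta-1}$ and $[b\varphi\eta]_\theta\le C\rho^{(k-1)\theta}$. Now apply \eqref{eq-young}.
\end{proof}

\begin{lemma}\label{le-local}
Let $T$ be a distribution and let $\lambda>2$. If $|T[\varphi]|\le C\rho^\lambda$ for all admissible $\varphi$ at all small scales $\rho$, locally uniformly in $x_0$, then $T=0$.
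\end{lemma}

\begin{proof}
Use a partition of unity adapted to a grid of mesh comparable to $\rho$. It writes a fixed test function $\psi$ as a sum of $O(\rho^{-2})$ bounded multiples of admissible functions. Hence $|T[\psi]|\le C_\psi\rho^{\lambda-2}$, and we let $\rho\to0$.
\end{proof}

\subsection{Moving frames and mollification}

Let $e_1,e_2$ be the $g$-orthonormal frame obtained from $\partial_1,\partial_2$ by the Gram--Schmidt process. Its connection form $\omega=g(\nabla e_1,e_2)$ is of class $C^1$, and
\[
d\omega=-K_g\,dV_g .
\]
We extend the dot and cross products complex bilinearly and set
\[
E_j=d\br(e_j),\qquad N=E_1\times E_2,\qquad W=E_1+iE_2,\qquad \zeta=W\cdot dN .
\]
The maps $N$ and $W$ are of class $C^{0,\theta}$, so $\zeta$ is a well-defined distributional $1$-form.

Let $\br_\epsilon$ be a standard mollification of $\br$ and let $g_\epsilon$ be the metric it induces. The quadratic estimate \cite[Proposition 1]{CDS} states that
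\[
\|g_\epsilon-g\|_{C^1(F)}\le C_F\,\epsilon^{2\theta-1}\qquad\text{for compact }F\subset\Omega .
\]
Define $\omega_\epsilon,N_\epsilon,W_\epsilon,\zeta_\epsilon$ from $(\br_\epsilon,g_\epsilon)$ as above. Then $\omega_\epsilon\to\omega$ locally uniformly, while $N_\epsilon\to N$ and $W_\epsilon\to W$ in $C^{0,\theta'}_{loc}$. The smooth immersion $\br_\epsilon$ satisfies the structure equations
\begin{equation}\label{eq-structure}
dW_\epsilon=-i\omega_\epsilon W_\epsilon-\zeta_\epsilon N_\epsilon,\qquad N_\epsilon^*\sigma=-d\omega_\epsilon .
\end{equation}
Passing to the limit in the first one gives
\begin{equation}\label{eq-dW}
dW=-i\omega W-\zeta N .
\end{equation}
This is the weak Gauss formula of \cite{DI}. Since it is obtained as a limit in $C^{0,\theta'}_{loc}$, it remains valid after multiplication by any $C^{0,\theta}$ function.

\section{Weak forms of the constraint equations}\label{s:weak}

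\subsection{The Codazzi equation}

The components $\II_{jk}=-\partial_j\br\cdot\partial_k N$ are distributions by \eqref{eq-young}. They may be multiplied by the Christoffel symbols, which are $C^1$, so \eqref{eq-codazzi} is meaningful. We have $\zeta=-\II(e_1,\cdot)-i\,\II(e_2,\cdot)$, and the frame has $C^2$ coefficients. By the Leibniz rule, \eqref{eq-codazzi} is therefore equivalent to the vanishing of the complex $2$-form
\begin{equation}\label{eq-defect}
\cC:=d\zeta+i\omega\wedge\zeta ,
\end{equation}
which we call the \emph{Codazzi defect}.

\subsection{The Theorema Egregium}

Let $f$ be a smooth real or complex function on $\S^2$. On a small disc in $\Omega$, the map $N$ takes values in a hemisphere, where $f\sigma=d\beta$ for a smooth $1$-form $\beta$. We define
\[
J_f:=N^*(f\sigma):=d(N^*\beta).
\]
By continuity of the product, $J_f$ is the limit of $N_k^*(f\sigma)$ along every sequence of smooth maps $N_k:\Omega\to\S^2$ converging to $N$ in $C^{0,\theta'}_{loc}$. Hence it depends neither on $\beta$ nor on the coordinates. The second equation in \eqref{eq-structure} gives
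\begin{equation}\label{eq-J1}
J_1=K_g\,dV_g .
\end{equation}
So \eqref{eq-egregium} always holds for constant $f$. Its defect is
\[
G_f:=J_f-f(N)K_g\,dV_g .
\]

\subsection{The Darboux equation}

For a function $u$, put $q=du(e_1)+i\,du(e_2)$. If $u$ is $C^2$, the real and imaginary parts of $dq+i\omega q$ are $\nabla du(e_1,\cdot)$ and $\nabla du(e_2,\cdot)$. Taking their wedge product gives
\begin{equation}\label{eq-hess}
\det\nabla_g^2u\,dV_g=\tfrac12\,d\,\Im(\bar q\,dq)+\tfrac12\,d|q|^2\wedge\omega .
\end{equation}
The right-hand side is defined for $u\in C^{1,\theta}$ and is continuous under convergence in $C^{1,\theta'}_{loc}$. It is thus the distribution meant in Definition \ref{de-weak}.

\begin{proposition}\label{pr-darb}
Let $\mathbf e\in\S^2$, $u=\br\cdot\mathbf e$ and $f_{\mathbf e}(y)=(\mathbf e\cdot y)^2$. Then
\[
\det\nabla_g^2u\,dV_g-K_g(1-|du|_g^2)\,dV_g=\tfrac32\,G_{f_{\mathbf e}} .
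\]
\end{proposition}

\begin{proof}
Write $\nu=N\cdot\mathbf e$. Then $q=W\cdot\mathbf e$ and $|q|^2=|du|_g^2=1-\nu^2$. By \eqref{eq-dW} we have $dq=-i\omega q-\nu\zeta$. Moreover,
\[
\Im(\bar q\,\zeta)=(\mathbf e\cdot E_1)\,E_2\cdot dN-(\mathbf e\cdot E_2)\,E_1\cdot dN=(N\times\mathbf e)\cdot dN .
\]
Therefore
\[
\Im(\bar q\,dq)=-|q|^2\omega-N^*\beta,\qquad\text{where }\beta=(\mathbf e\cdot y)\,(y\times\mathbf e)\cdot dy .
\]
Use the coordinates $t=\mathbf e\cdot y$ and the longitude $\phi$ on $\S^2$. Then $\sigma=-dt\wedge d\phi$ and $\beta=-t(1-t^2)\,d\phi$, so $d\beta=(1-3t^2)\sigma$. Inserting this in \eqref{eq-hess} and using \eqref{eq-J1}, we obtain
\[
\det\nabla_g^2u\,dV_g=-\tfrac12|q|^2d\omega-\tfrac12J_1+\tfrac32J_{f_{\mathbf e}}
=\tfrac32J_{f_{\mathbf e}}-\tfrac12\nu^2K_g\,dV_g .
\]
Subtracting $\nu^2K_g\,dV_g$ gives the claim.
\end{proof}

\section{The Codazzi defect and the Gauss map}\label{s:defect}

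The next proposition holds for every isometric immersion of class $C^{1,\theta}$ with $\theta>1/2$. It shows that $G_f$ is the product of $\cC$ with the gradient of $f$ along $N$, the product being a limit of Riemann sums.

\begin{proposition}\label{pr-cell}
Let $\varphi$ be admissible on $B_\rho(x_0)$, with $\rho$ small, and put $N_0=N(x_0)$ and $W_0=W(x_0)$. Then
\begin{align}
\big|\cC[\varphi]-iJ_{W_0\cdot y}[\varphi]\big|&\le C\rho^\gamma,\label{eq-moment}\\
|\cC[\varphi]|&\le C(\rho^{3\theta}+\rho^{2+\theta}).\label{eq-size}
\end{align}
Moreover, let $f\in C^\infty(\S^2)$ be real and let $\tau=\nabla f(N_0)\in T_{N_0}\S^2\subset\R^3$. For real $\varphi$,
\begin{equation}\label{eq-cell}
\Big|G_f[\varphi]-\Im\big(\overline{\tau\cdot W_0}\;\cC[\varphi]\big)\Big|\le C\|f\|_{C^4}\,\rho^\gamma .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: an exact identity.} Set
\[
\xi=-W\cdot N_0,\qquad s=1-N\cdot N_0=\tfrac12|N-N_0|^2 .
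\]
On $B_\rho(x_0)$, the function $\xi$ has order $1$ and $s$ has order $2$. The dot product of \eqref{eq-dW} with $-N_0$ reads
\[
d\xi+i\xi\omega=\zeta-s\zeta .
\]
We apply the operator $d+i\omega\wedge$ to both sides. Since $\xi$ is continuous and $\omega$ is $C^1$, the Leibniz rule holds for $\xi\omega$, and the left-hand side becomes
\[
i\,d\xi\wedge\omega+i\xi\,d\omega+i\omega\wedge d\xi=-i\xi K_g\,dV_g .
\]
By the definition \eqref{eq-defect} of $\cC$, we conclude that
\begin{equation}\label{eq-key}
\cC=d(s\zeta)+i\omega\wedge s\zeta-i\xi K_g\,dV_g .
\end{equation}

\emph{Step 2: the first moments.} Test \eqref{eq-key} with $\varphi$. By Lemma \ref{le-order}, the first two terms on the right are $O(\rho^{3\theta})$ and $O(\rho^{1+3\theta})$. The third is $O(\rho^{2+\theta})$. This proves \eqref{eq-size}.

As $1+3\theta\ge4\theta$, the second and third terms are $O(\rho^\gamma)$. In the first term we split
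\[
s\zeta=s\,W_0\cdot dN+s\,(W-W_0)\cdot dN .
\]
The coefficient $s(W-W_0)$ has order $3$, so the last summand contributes $O(\rho^{4\theta})$ to $d(s\zeta)[\varphi]$. The other summand equals $N^*\beta$, where
\[
\beta=(1-N_0\cdot y)\,W_0\cdot dy .
\]
For constant vectors $a,b$ we have $d(a\cdot y)\wedge d(b\cdot y)=\big((a\times b)\cdot y\big)\sigma$ on $\S^2$. Since $N_0\times W_0=-iW_0$, it follows that
\[
d\beta=-\big((N_0\times W_0)\cdot y\big)\sigma=i\,(W_0\cdot y)\,\sigma .
\]
Thus $d(N^*\beta)=iJ_{W_0\cdot y}$, and \eqref{eq-moment} follows.

\emph{Step 3: general weights.} We may assume $\|f\|_{C^4}\le1$. Write
\[
f(y)=f(N_0)+\tau\cdot y+R(y).
\]
Because $\tau\cdot N_0=0$, both $R$ and its differential on $\S^2$ vanish at $N_0$.

For the constant term, \eqref{eq-J1} gives
\[
f(N_0)J_1[\varphi]=\int\varphi f(N)K_g\,dV_g+O(\rho^{2+\theta}).
\]

For the linear term we use $\tau\cdot y=\Re\big(\overline{\tau\cdot W_0}\;W_0\cdot y\big)$. By \eqref{eq-moment},
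\[
J_{\tau\cdot y}[\varphi]=\Re\big(-i\,\overline{\tau\cdot W_0}\;\cC[\varphi]\big)+O(\rho^\gamma)
=\Im\big(\overline{\tau\cdot W_0}\;\cC[\varphi]\big)+O(\rho^\gamma).
\]

For the remainder we use the coordinates $z_j=E_j(x_0)\cdot y$ near $N_0$. There $R\sigma=\widetilde R\,dz_1\wedge dz_2$ with $\widetilde R(0)=0$ and $D\widetilde R(0)=0$. Hence
\[
R\sigma=d(\Phi\,dz_2),\qquad \Phi(z)=\int_0^{z_1}\widetilde R(t,z_2)\,dt .
\]
The function $\Phi\circ N$ has order $3$, so $J_R[\varphi]=O(\rho^{4\theta})$ by Lemma \ref{le-order}.

Adding the three contributions proves \eqref{eq-cell}.
\end{proof}

\section{Proof of Theorem \ref{th-main}}\label{s:main}

\subsection{The equivalences}

Assume (1), so that $\cC=0$. Then \eqref{eq-cell} gives $|G_f[\varphi]|\le C\|f\|_{C^4}\rho^\gamma$ for all admissible $\varphi$. Since $\gamma>2$, Lemma \ref{le-local} yields $G_f=0$, which is (3).

The implication from (3) to (2) is contained in Proposition \ref{pr-darb}.

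Assume (2). By Proposition \ref{pr-darb}, $G_{f_{\mathbf e}}=0$ for every $\mathbf e\in\S^2$. Given a real admissible $\varphi$ on $B_\rho(x_0)$, choose
\[
\mathbf e=\frac{N_0+E_j(x_0)}{\sqrt2},\qquad j=1,2 .
\]
Then $\nabla f_{\mathbf e}(N_0)=E_j(x_0)$, so the number $\tau\cdot W_0$ in \eqref{eq-cell} equals $1$ for $j=1$ and $i$ for $j=2$. The norms $\|f_{\mathbf e}\|_{C^4}$ are bounded independently of $\mathbf e$. Hence the real and imaginary parts of $\cC[\varphi]$ are both $O(\rho^\gamma)$. By Lemma \ref{le-local}, $\cC=0$, which is (1). \qed

\subsection{Proof of Corollary \ref{co-singular}}

We may assume $\beta<1$. On $M\setminus\Sigma$ we apply \eqref{eq-size} with $\beta$ in place of $\theta$. Since $3\beta>2$, Lemma \ref{le-local} shows that $\cC=0$ there.

Let $\psi$ be a test function in a coordinate domain, and let $\delta>0$. Choose finitely many nonoverlapping dyadic squares $Q_j$, of sides $\rho_j$, such that $\sum_j\rho_j^{3\theta}<\delta$ and $\Sigma\cap\spt\psi$ lies in the interior of their union. By \cite[Lemma 3.1]{HP} there are functions $\eta_j\in C_c^\infty(\frac32Q_j)$ with $\sum_j\eta_j=1$ on $\bigcup_jQ_j$ and $\|D^k\eta_j\|_0\le C_k\rho_j^{-k}$. The function $\psi(1-\sum_j\eta_j)$ is supported away from $\Sigma$. As $3\theta\le2+\theta$, estimate \eqref{eq-size} gives
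\[
|\cC[\psi]|\le\sum_j|\cC[\psi\eta_j]|\le C_\psi\sum_j\rho_j^{3\theta}\le C_\psi\delta .
\]
Thus $\cC=0$ on $M$. The last assertion of the corollary follows from Theorem \ref{th-rigid} (2). \qed

\section{Proof of Theorem \ref{th-rigid}}\label{s:rigid}

We write $\deg(P,V,y)$ for the Brouwer degree. Since $\theta>1/2$, the image of a segment under a $C^{0,\theta}$ map has two-dimensional measure zero.

\begin{lemma}\label{le-degree}
Let $P$ be a $C^{0,\theta}$ map from $\Omega$ to $Y$, where $Y$ is $\S^2$ or $\R^2$ with area form $\sigma$. Let $\kappa$ be a continuous $2$-form such that $P^*(f\sigma)=f(P)\kappa$ for all smooth $f$. If $V\Subset\Omega$ is open and $f\in C_c^\infty(Y\setminus P(\partial V))$, then
\begin{equation}\label{eq-degree}
\int_Yf\,\deg(P,V,\cdot)\,\sigma=\int_Vf(P)\,\kappa .
\end{equation}
If $\kappa>0$, then $\deg(P,V,y)\ge1$ for every $y\in P(V)\setminus P(\partial V)$.
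\end{lemma}

\begin{proof}
Choose $\varphi\in C_c^\infty(V)$ equal to $1$ near the compact set $\overline V\cap P^{-1}(\spt f)$. Let $P_k\to P$ be smooth approximations in $C^{0,\theta'}_{loc}$. For large $k$, we have $\varphi f(P_k)=f(P_k)$ on $V$, and $P_k$ has the same degree as $P$ on $\spt f$. So the left-hand side of \eqref{eq-degree} equals $\int\varphi\,P_k^*(f\sigma)$. This converges to the right-hand side.

The degree is locally constant on $Y\setminus P(\partial V)$. Taking $f\ge0$ supported near $y$, with $f(y)>0$, gives the last claim.
\end{proof}

\subsection{Proof of Theorem \ref{th-rigid} (1)}

By Theorem \ref{th-main}, \eqref{eq-egregium} holds. Let $V$ be a small open coordinate square. After a rotation of $\R^3$ we have $N_3>0$ near $\overline V$. We claim that
\begin{equation}\label{eq-positive}
\deg(N,V,y)\ge1\qquad\text{for all }y\in N(V)\setminus N(\partial V).
\end{equation}

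To prove this, fix $\delta>0$ and set
\[
X=(\br_1,\br_2),\qquad p=-\frac{(N_1,N_2)}{N_3},\qquad P=p+\delta X^\perp,
\]
where $X^\perp=(-X_2,X_1)$. Define $X^\epsilon,p^\epsilon,P^\epsilon$ from $\br_\epsilon$ in the same way. The map $y\mapsto-(y_1,y_2)/y_3$ is an orientation-preserving diffeomorphism from the upper hemisphere to the plane, and it pulls the area form back to $y_3^{-3}\sigma$.

The form $p^\epsilon\cdot dX^\epsilon$ is the differential of the third component of $\br_\epsilon$. Hence $\sum_kdp^\epsilon_k\wedge dX^\epsilon_k=0$, and therefore
\[
dP_1^\epsilon\wedge dP_2^\epsilon=dp_1^\epsilon\wedge dp_2^\epsilon+\delta^2\,dX_1^\epsilon\wedge dX_2^\epsilon .
\]
Put
\[
\kappa=\big(N_3^{-3}K_g+\delta^2N_3\big)\,dV_g>0,
\qquad
T_f=P^*(f\,dz_1\wedge dz_2)-f(P)\kappa .
\]
We show that $T_f=0$ for every smooth function $f$ on $\R^2$.

Suppose first that $f$ is affine, so that $f(P^\epsilon)=f(p^\epsilon)+\delta\nabla f\cdot(X^\epsilon)^\perp$. By \eqref{eq-egregium},
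\[
f(p^\epsilon)\,dp^\epsilon_1\wedge dp^\epsilon_2\to f(p)N_3^{-3}K_g\,dV_g .
\]
By mollification of the test function, \eqref{eq-egregium} extends to test functions in $C_c^{1,\theta}$. For smooth $\varphi$ we have $\varphi X^\epsilon\to\varphi X$ in $C^{1,\theta'}$, so \eqref{eq-young} also gives
\[
X^\epsilon\,dp^\epsilon_1\wedge dp^\epsilon_2\to XN_3^{-3}K_g\,dV_g .
\]
Finally, $dX_1^\epsilon\wedge dX_2^\epsilon\to N_3\,dV_g$ uniformly. Together these limits show that $T_f=0$ for affine $f$.

For general $f$ and admissible $\varphi$ on $B_\rho(x_0)$, subtract from $f$ its first-order Taylor polynomial at $P(x_0)$. Treating the remainder as in Step 3 of Proposition \ref{pr-cell}, we find $T_f[\varphi]=O(\rho^{4\theta})$. By Lemma \ref{le-local}, $T_f=0$.

Now let $y=N(x)$ with $x\in V$ and $y\notin N(\partial V)$. For small $\delta$, the maps
\[
p-p(x)+t\delta\,(X-X(x))^\perp,\qquad 0\le t\le1,
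\]
do not vanish on $\partial V$. By homotopy invariance and Lemma \ref{le-degree} applied to $P$,
\[
\deg(N,V,y)=\deg(p,V,p(x))=\deg(P,V,P(x))\ge1 .
\]
This is \eqref{eq-positive}.

The degree of $N$ vanishes outside $N(\overline V)$, and $|N(\partial V)|=0$. Apply \eqref{eq-degree} to $N$, with $f\ge0$ increasing to the indicator function of $\S^2\setminus N(\partial V)$. We get
\[
|N(\overline V)|\le\int_{\S^2}\deg(N,V,\cdot)\,\sigma\le\int_VK_g\,dV_g .
\]
Any compact set $F$ is covered by finitely many small closed coordinate squares whose total curvatures add up to at most $\int_FK_g\,dV_g+\epsilon$, with $\epsilon>0$ arbitrary. This proves \eqref{eq-bec}. \qed

\subsection{From the Codazzi equation to rigidity}

Assume that $\br$ satisfies the Codazzi equation. If $K_g\equiv0$, then $|N(M)|=0$ by \eqref{eq-bec}, and $\br$ is developable by Pogorelov's theorem quoted in the introduction.

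Let $M$ be closed and connected with $K_g>0$. By the Gauss--Bonnet theorem, $M$ is a sphere and $\int_MK_g\,dV_g=4\pi$. Consider the closed sets
\[
F_\pm=\Big\{x\in M:\ \pm\br(x)\cdot N(x)=\max_{x'\in M}\big(\pm\br(x')\cdot N(x)\big)\Big\}.
\]
They are disjoint, since a closed surface cannot be immersed in a plane. For each $y\in\S^2$, at a maximum point of $\br\cdot y$ we have $N=\pm y$. Hence $N(F_+)\cup(-N(F_-))=\S^2$, and by \eqref{eq-bec},
\[
4\pi\le|N(F_+)|+|N(F_-)|\le\int_{F_+\cup F_-}K_g\,dV_g .
\]
Since $K_g>0$, the open set $M\setminus(F_+\cup F_-)$ is empty. So every tangent plane supports $\br(M)$, and $\br$ maps $M$ into the boundary of its convex hull $B$. The set $B$ has nonempty interior.

The map $\br:M\to\partial B$ is locally injective. By invariance of domain and compactness it is a covering, and it is a homeomorphism because $\partial B$ is simply connected. Uniqueness up to isometries of $\R^3$ follows from Pogorelov's theorem on closed convex surfaces.

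\subsection{From rigidity to the Codazzi equation}

It remains to prove the converse statements in (2) and (3). Let $\varphi$ be admissible on $B_\rho(x_0)$, and let $Q=x_0+[-\rho,\rho]^2$. For $z\in Q$ put
\[
R_z=\{x\in Q:\ x_1>z_1,\ x_2>z_2\}.
\]
Then $\varphi=\int_Q\partial_1\partial_2\varphi(z)\,\mathbf 1_{R_z}\,dz$, and $\int_Q|\partial_1\partial_2\varphi|\le4$.

Write $f\sigma=d\beta$ on a hemisphere containing $N(Q)$. For smooth approximations $N_k$ of $N$, Stokes' theorem gives
\[
\int\varphi\,N_k^*(f\sigma)=\int_Q\partial_1\partial_2\varphi(z)\Big(\int_{\partial R_z}N_k^*\beta\Big)dz .
\]
The inner integrals converge, uniformly in $z$, to Young integrals. By Lemma \ref{le-winding} in the appendix,
\begin{equation}\label{eq-rect}
|J_f[\varphi]|\le4\sup_{z\in Q}\int_{\S^2}|f|\,|\deg(N,R_z,\cdot)|\,\sigma .
\end{equation}

If $K_g\equiv0$ and $|N(M)|=0$, the degrees in \eqref{eq-rect} vanish almost everywhere. So $J_f=0$ for all $f$, which is \eqref{eq-egregium}, and Theorem \ref{th-main} gives the Codazzi equation.

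Suppose now that $\br$ embeds $M$ onto the boundary of a convex body. Then $N$ has degree $1$. Almost every $y\in\S^2$ has exactly one preimage under $N$, because the support function of a convex body is differentiable almost everywhere. By excision, $|\deg(N,R_z,\cdot)|\le\mathbf 1_{N(Q)}$ almost everywhere. The function $f=W_0\cdot y$ vanishes at $N_0$, so $|f|\le C\rho^\theta$ on $N(Q)$. Hence \eqref{eq-rect} and \eqref{eq-moment} give
\[
|\cC[\varphi]|\le C\rho^\theta|N(Q)|+C\rho^\gamma .
\]
Decompose a fixed test function $\psi$ as in the proof of Lemma \ref{le-local}. The corresponding squares have bounded overlap. Their images under $N$ have bounded overlap almost everywhere, by the uniqueness of preimages. Therefore
\[
|\cC[\psi]|\le C_\psi\big(\rho^\theta+\rho^{\gamma-2}\big),
\]
and $\cC=0$ follows on letting $\rho\to0$. This completes the proof of Theorem \ref{th-rigid}. \qed

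\appendix

\section{Winding numbers of H\"older curves}

The following formula is known; see \cite{Zust} and the references there. We apply it in planar coordinates on a hemisphere, where the winding number of $N|_{\partial R}$ is $\deg(N,R,\cdot)$.

\begin{lemma}\label{le-winding}
Let $c:\S^1\to\R^2$ be of class $C^{0,\theta}$ with $\theta>1/2$. Its winding number $w_c$ is integrable, and every smooth $1$-form $\beta$ satisfies
\[
\int_{\S^1}c^*\beta=\int_{\R^2}w_c\,d\beta .
\]
\end{lemma}

\begin{proof}
Let $c_k$ be the piecewise linear interpolation of $c$ at $2^k$ equally spaced points. The formula holds for $c_k$ by Green's theorem. Since $c_k\to c$ in $C^{0,\theta'}$, the left-hand sides converge.

The difference $w_{c_{k+1}}-w_{c_k}$ is a sum of $2^k$ signed indicator functions of triangles, each of area at most $C2^{-2k\theta}$. As $2\theta>1$, the sequence $w_{c_k}$ converges in $L^1$. It converges pointwise to $w_c$ outside the null set $c(\S^1)$, so the right-hand sides converge to $\int w_c\,d\beta$.
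\end{proof}

\end{document}
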